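\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{proABC}[thmABC]{Proposition}
\newtheorem*{prob}{Problem}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Permutation Groups and Binary Codes]{Permutation Groups as
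  Automorphism Groups of Binary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We investigate which permutation groups are full automorphism groups
  of binary linear codes.  Up to a direct factor which is a regular
  elementary abelian $2$-group, we characterise these groups
  completely.  We also show that the regular representation of a
  finite group $G$ occurs whenever $G$ has $2$-rank at least $16$ and,
  with finitely many exceptions, whenever $G$ is non-abelian and
  either simple or of odd order.  Non-trivial abelian groups of odd
  order never occur.
\end{abstract}

\maketitle

\section{Introduction}

A binary linear code with finite coordinate set $\Omega$ is a subspace
$\mathcal{C}$ of $\F_2^\Omega$, and its automorphism group
$\Aut(\mathcal{C})$ is the stabiliser of $\mathcal{C}$ in
$\Sym(\Omega)$.  Let us call a permutation group a \emph{code group}
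if it is equal to $\Aut(\mathcal{C})$ for some such code.  Every
finite group is abstractly isomorphic to a code group~\cite{Ph85}, but
much less is known once the action is prescribed; cf.\ \cite{KnSc80}.

Bienert and Klopsch~\cite{BiKl10} drew attention to this question and
studied it for cyclic codes, where they found strong restrictions.
For instance, the automorphism group of a binary cyclic code is never
cyclic of odd order greater than~$1$, and the only non-trivial
alternating group which occurs is $\Alt(8)$.  Later work, such as
\cite{FHLX26,HMZ26,MaYa24,Zh26}, has continued the study of cyclic
codes.  Here we return to the general
\begin{prob}
  Decide which finite permutation groups are code groups.  In
  particular, decide which finite groups are automorphism groups of
  transitive binary codes.
\end{prob}
For graphs and digraphs, the regular case of the corresponding problem
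was settled by the classification of graphical and digraphical regular
representations~\cite{Go81,Ba80}.  Friese and Ladisch~\cite{FrLa18}
solved an analogous problem of Babai on vertex-transitive polytopes.
Those results do not transfer directly to codes.  Every subset of a
group $G$ defines a Cayley digraph, whereas a $G$-invariant code has
to be a left ideal of $\F_2G$.

\medskip

Our first result applies to all permutation groups.  We say that $H
\leq \Sym(\Omega)$ is \emph{linearly closed} if every permutation
matrix in the $\F_2$-linear span of $H$ belongs to $H$.  Code groups
are clearly linearly closed.  This turns out to be the only
obstruction, once $H$ is multiplied by a regular elementary abelian
$2$-group.

\begin{thmABC}\label{thm:stable}
  Let $H \leq \Sym(\Omega)$ be a finite permutation group, and let $H
  \times C_2^k$ act coordinatewise on $\Omega \times C_2^k$.  The
  following are equivalent.
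  \begin{enumerate}
  \item $H$ is linearly closed.
  \item $H \times C_2^k$ is a code group for some $k \geq 0$.
  \item $H \times C_2^k$ is a code group for all sufficiently large
    $k$.
  \end{enumerate}
\end{thmABC}

Regular permutation groups are always linearly closed, and for them
the extra factor is often unnecessary.  We call a finite group
\emph{realisable} if its regular representation is a code group.

\begin{thmABC}\label{thm:rank}
  Every finite group which contains an elementary abelian subgroup of
  order $2^{16}$ is realisable.
\end{thmABC}

In particular, $\Alt(m)$ and $\Sym(m)$ are automorphism groups of
transitive binary codes for all $m \geq 32$.  The proofs of
Theorems~\ref{thm:stable} and~\ref{thm:rank} are elementary and rest
on the structure of Reed--Muller codes.  At the opposite extreme, when
there are no involutions at all, we obtain a classification up to
finitely many groups.

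\begin{thmABC}\label{thm:odd}
  There exists $n_0 \in \N$ such that, for every group $G$ of odd
  order at least $n_0$, the following are equivalent.
  \begin{enumerate}
  \item $G$ is non-abelian.
  \item $G$ is realisable.
  \item $G$ is isomorphic to the automorphism group of a transitive
    binary linear code.
  \end{enumerate}
\end{thmABC}

Combining the two methods, we can also treat simple groups.

\begin{thmABC}\label{thm:simple}
  All but finitely many non-abelian finite simple groups are
  realisable.
\end{thmABC}

The proofs of Theorems~\ref{thm:odd} and~\ref{thm:simple} are
probabilistic and depend on the classification of finite simple
groups.  The strategy of counting minimal overgroups of a regular
group is taken from the work of Babai and Godsil~\cite{BaGo82} and of
Morris and Spiga~\cite{MoSp21} on random Cayley digraphs.  For
digraphs it is easy to see that few objects are invariant under a
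given overgroup.  For codes, invariance is a non-linear condition, and
the corresponding estimate is the main step of our proof.

We do not solve the Problem in full.  We have not determined the
finitely many exceptions above, and groups of $2$-rank between $1$ and
$15$ remain open in general.  The next result shows that a complete
answer in this range must involve arithmetic conditions.

\begin{proABC}\label{pro:negative}
  No transitive binary linear code has an automorphism group
  isomorphic to one of the following.
  \begin{enumerate}
  \item An abelian group of order greater than $2$ with cyclic,
    possibly trivial, Sylow $2$-subgroup.
  \item $C_2 \times C_2 \times C_p$, where $p \geq 5$ is a prime and
    $2$ is a primitive root modulo~$p$.
  \end{enumerate}
\end{proABC}

\medskip

\noindent
\textit{Organisation.} Section~\ref{sec:prel} fixes notation and
states the results which we quote.  In Section~\ref{sec:RM} we
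construct the codes $\mathcal{C}(\mathcal{N})$ and prove
Theorems~\ref{thm:stable} and~\ref{thm:rank}.
Section~\ref{sec:random} concerns a family of random codes
$\mathcal{C}_u$, and Section~\ref{sec:over} counts minimal overgroups.
Theorems~\ref{thm:odd} and~\ref{thm:simple} are deduced in
Section~\ref{sec:odd_simple}.  Section~\ref{sec:examples} contains
examples and the proof of Proposition~\ref{pro:negative}.


\section{Preliminaries and basic set-up}\label{sec:prel}

\subsection{General notions}
Maps are composed from right to left, and logarithms are to base $2$.
Unless stated otherwise, dimensions are taken over $\F_2$.  We
identify a finite group $G$ with the group of left multiplications in
$\Sym(G)$, so that the $G$-invariant codes are the left ideals of
$\F_2G$.  Right multiplication by $g \in G$ is denoted by $\rho_g$.  A
group of order $n$ is generated by at most $\log n$ elements, and has
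at most $2^{(\log n)^2}$ subgroups and at most as many automorphisms.

\subsection{Reed--Muller codes}\label{sec:prel_RM}
Let $K$ be elementary abelian of order $2^k$, regarded also as a
vector space over $\F_2$.  Let $R := \F_2K$, and let $J$ be its
augmentation ideal.  By a theorem of Berman~\cite{Be67}, $J^r$ is the
Reed--Muller code of order $k-r$.  We use the following facts; see
\cite[Chapter~13]{MaSl77}.  The code $J^r$ has minimum distance $2^r$.
Its words of weight $2^r$ are the indicator functions of the
$r$-dimensional affine subspaces of $K$, and they span $J^r$.  For $2
\leq r \leq k-1$ one has $\Aut(J^r) = \AGL(K)$.

The rule $(1+v_1)\cdots(1+v_r) \mapsto v_1 \wedge \dots \wedge v_r$
identifies $J^r/J^{r+1}$ with the exterior power $\Lambda^r K$, and an
affine map acts on this quotient through its linear part.  We put $T
:= R/J^2 = \F_2 \oplus K$.  Writing $K$ additively, an element $\kappa
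\in K$ acts on $T$ by
\begin{equation}\label{equ:T}
  \kappa \cdot (a,v) = (a, v + a\kappa).
\end{equation}

\subsection{Results on finite groups}
The following results are needed only for Theorems~\ref{thm:odd}
and~\ref{thm:simple}.  Here $c_0$ is an absolute constant.
\begin{enumerate}
\item[(G1)] There are at most $m^{c_0 d \log m}$ isomorphism classes
  of $d$-generated groups of order $m$; see \cite{Lu01}.
\item[(G2)] A non-abelian, non-alternating simple group with a proper
  subgroup of index at most $n$ has order at most $n^{c_0 \log n}$;
  see \cite{Ca81}.
\item[(G3)] For large $m$, every subgroup of index less than
  $\binom{m}{5}$ in $\Alt(m)$ contains the pointwise stabiliser of
  some set of four letters; see \cite[Theorem~5.2A]{DiMo96}.
\item[(G4)] A non-abelian simple group of order $n$ has at most
  $n^{0.41}$ conjugacy classes; see \cite{FuGu12}.
\end{enumerate}


\section{The codes $\mathcal{C}(\mathcal{N})$ and their automorphism
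  groups}\label{sec:RM}

We keep the notation of Section~\ref{sec:prel_RM}.  Our codes will lie
between sums of copies of $J^6$ and of $J^4$.  Their construction
depends on the following choice.

\begin{lem}\label{lem:w}
  Let $d \in \N$.  If $k$ is sufficiently large, or if $(d,k) =
  (5,16)$, there exist $w_1,\ldots,w_d \in J^4$ with the following
  properties.
  \begin{enumerate}
  \item If $t_1,\ldots,t_d \in R$ are not all in $J^2$, then every
    word in the coset $\sum_i t_i w_i + J^6$ has weight greater than
    $64$.
  \item Let $W \leq \Lambda^4K$ be spanned by the images of the $w_i$.
    No non-trivial element of $\GL(K)$ maps a non-zero element of $W$
    into $W$.
  \end{enumerate}
\end{lem}

Fix such elements.  Suppose that $K$ acts freely from the right on a
finite set $\Gamma$.  Then $M := \F_2^\Gamma$ is a free right
$R$-module, and $\overline{M} := M/MJ^2$ is a direct sum of copies of
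$T$, one for each $K$-orbit.  For a subspace $\mathcal{N} \leq
\overline{M}^d$ we define
$$
\mathcal{C}(\mathcal{N}) := \Big\{ \sum\nolimits_i m_i w_i \;\Big\vert\;
m_i \in M,\ (\overline{m}_1,\ldots,\overline{m}_d) \in \mathcal{N}
\Big\} + MJ^6.
$$
The parity of the weight of $m \in M$ on a $K$-orbit depends only on
$\overline{m}$.  We call $\mathcal{N}$ \emph{full} if, for each
$K$-orbit, some component of some element of $\mathcal{N}$ has odd
weight on that orbit.  Permutations of $\Gamma$ which commute with $K$
act on $\overline{M}$, and diagonally on $\overline{M}^d$.

\begin{pro}\label{pro:rigid}
  If $\mathcal{N}$ is full, then $\Aut(\mathcal{C}(\mathcal{N}))$
  consists precisely of the permutations of $\Gamma$ which commute
  with $K$ and preserve $\mathcal{N}$.
\end{pro}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
  Choose $\overline{w}_1,\ldots,\overline{w}_d \in \Lambda^4K$
  independently and uniformly at random, and lift them to $J^4$.  For
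  $a \in \F_2^d$ write $\overline{w}_a := \sum_i a_i \overline{w}_i$.

  Suppose that (1) fails for a word $x$.  Either the image of $x$ in
  $\Lambda^4K$ is $\overline{w}_a$ for some $a \neq 0$, or $x \in J^5$
  and its image in $\Lambda^5K$ is $\sum_i v_i \wedge \overline{w}_i$
  with $v_1,\ldots,v_d \in K$ not all zero.  For fixed $a$,
  respectively fixed $v_i$, these expressions are uniformly
  distributed on a space of dimension at least $\binom{k-1}{4}$.
  There are at most $2^{64k}$ words of weight at most $64$.  Hence (1)
  fails with probability at most $2^{64k + (k+1)d - \binom{k-1}{4}}$.

  Now let $1 \neq g \in \GL(K)$.  Choose $v \in K$ with $gv \neq v$,
  and a complement $K'$ of $\langle v, gv \rangle$.  For $0 \neq y \in
  \Lambda^3K'$ we have
  $$
  gv \wedge (g-1)(v \wedge y) = gv \wedge v \wedge y \neq 0,
  $$
  so that $g-1$ has rank at least $\binom{k-2}{3}$ on $\Lambda^4K$.
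  Thus, for $a \neq 0$, the equation $g\overline{w}_a =
  \overline{w}_{a'}$ holds with probability at most
  $2^{-\binom{k-2}{3}}$ if $a' = a$, and with probability
  $2^{-\binom{k}{4}}$ otherwise.  Hence (2) fails with probability at
  most $2^{k^2 + 2d - \binom{k-2}{3}}$.

  Both bounds tend to $0$ as $k \to \infty$.  For $(d,k) = (5,16)$
  they are $2^{-256}$ and $2^{-98}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rigid}]
  Write $\mathcal{C} := \mathcal{C}(\mathcal{N})$, and identify each
  $K$-orbit with $K$ by choosing a base point.  Let $\sigma \in
  \Aut(\mathcal{C})$.  By Lemma~\ref{lem:w}~(1), applied on each
  orbit, every word of $\mathcal{C}$ of weight at most $64$ lies in
  $MJ^6$.  So the words of weight $64$ are exactly the $6$-dimensional
  affine subspaces of the orbits.  Any two points of one orbit lie in
  such a subspace.  Hence $\sigma$ permutes the orbits and preserves
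  $MJ^6$.  It therefore maps each orbit $B$ to $\sigma B$ by an affine
  map.

  Let $W_B \leq W$ be the image of $\mathcal{C}$ under restriction to
  $B$, followed by reduction modulo $J^5$.  By Lemma~\ref{lem:w}~(1)
  the $\overline{w}_i$ are linearly independent.  As $\mathcal{N}$ is
  full, it follows that $W_B \neq 0$.  The linear part of $\sigma
  \vert_B$ maps $W_B$ onto $W_{\sigma B}$, so it is trivial by
  Lemma~\ref{lem:w}~(2).  Thus $\sigma$ commutes with $K$.

  Finally, Lemma~\ref{lem:w}~(1) shows that $(\overline{m}_i) \mapsto
  \sum_i m_i w_i$ is an injective map $\overline{M}^d \to M/MJ^6$.  It
  commutes with every permutation which commutes with $K$.  Such a
  permutation thus preserves $\mathcal{C}$ if and only if it preserves
  $\mathcal{N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  Put $d := \lvert \Omega \rvert$, and let $\mathcal{B} \leq
  \Mat(d,\F_2)$ be the algebra spanned by $H$.  Clearly, (3) implies
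  (2).  Suppose that $H \times C_2^k = \Aut(\mathcal{C})$ and that
  $\pi \in \mathcal{B}$ is a permutation matrix.  Then $\pi \times 1$
  is a sum of automorphisms, so it preserves $\mathcal{C}$, and $\pi
  \in H$.  Thus (2) implies (1).

  Now assume (1), let $k$ be large and put $\Gamma := \Omega \times
  K$.  Regarding $d$-tuples of vectors as the columns of a matrix, we
  have $\overline{M}^d = \Mat(d,\F_2) \otimes T$.  The subalgebra
  $\mathcal{N} := \mathcal{B} \otimes T$ contains the identity matrix,
  so it is full.  A permutation which commutes with $K$ has the form
  $(\omega,v) \mapsto (\pi\omega, v + f(\omega))$, where $\pi \in
  \Sym(\Omega)$ and $f \colon \Omega \to K$.  Let $f_1,\ldots,f_k$ be
  the coordinates of $f$ with respect to a basis $x_1,\ldots,x_k$ of
  $K \leq T$.  By \eqref{equ:T}, the permutation acts on
  $\overline{M}^d$ as left multiplication by
  $$
  \pi \otimes 1 + \sum\nolimits_j \pi \diag(f_j) \otimes x_j.
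  $$
  It preserves $\mathcal{N}$ if and only if $\pi$ and all
  $\diag(f_j)$ lie in $\mathcal{B}$.  The first condition means that
  $\pi \in H$.  The all-one vector is an eigenvector of every element
  of $\mathcal{B}$, so the second means that $f$ is constant.
  Proposition~\ref{pro:rigid} gives $\Aut(\mathcal{C}(\mathcal{N})) =
  H \times K$.
\end{proof}

For Theorem~\ref{thm:rank} the number $d$ has to be bounded, and $K$
need not be normal.  We encode two Cayley digraphs by four
endomorphisms of $\overline{M}$.  The digraphs are modelled on those
used by Babai~\cite{Ba80}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
  Let $K \leq G$ be elementary abelian of order $2^{16}$, acting on
  $\Gamma := G$ by right multiplication, and let $d := 5$.  For $g \in
  G$ let $\iota_g \colon T \to \overline{M}$ be the map $t \mapsto
  gt$.  Let $\pi_g \colon \overline{M} \to T$ be its left inverse
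  which vanishes on the summands belonging to the other cosets of $K$.
  Every function $\lambda \colon G \to \End_{\F_2}(T)$ satisfying
  \begin{equation}\label{equ:lambda}
    \lambda(\kappa h \kappa') = \kappa' \lambda(h) \kappa
    \qquad \text{for $h \in G$ and $\kappa,\kappa' \in K$}
  \end{equation}
  defines a $G$-endomorphism $\phi$ of $\overline{M}$ by $\pi_{g'}
  \phi \iota_g = \lambda(g^{-1}g')$.  If $\sigma \in \Sym(G)$ commutes
  with the right action of $K$, then $\sigma \iota_g =
  \iota_{\sigma(g)}$.  If $\sigma$ also commutes with $\phi$, we
  deduce that
  \begin{equation}\label{equ:labels}
    \lambda(\sigma(g)^{-1}\sigma(g')) = \lambda(g^{-1}g')
    \qquad \text{for all $g,g' \in G$.}
  \end{equation}

  Let $S \subseteq G$ meet each double coset of $K$ at most once.  We
  claim that there are functions $\lambda_1,\lambda_2$ satisfying
  \eqref{equ:lambda} such that
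  \begin{equation}\label{equ:S}
    S = \{ x \in G \mid \text{both $\lambda_1(x)$ and $\lambda_2(x)$
      fix $(1,0) \in T$} \}.
  \end{equation}
  We define both functions to be zero outside $KSK$.  Let $h \in S$
  and put $K_0 := K \cap hKh^{-1}$.  Then $\kappa h \kappa' = h$ if
  and only if $\kappa \in K_0$ and $\kappa' = h^{-1}\kappa h$.  Choose
  linear maps $\beta_1,\beta_2 \colon K \to K$ which extend $\kappa
  \mapsto h^{-1}\kappa h$ on $K_0$ and agree only on $K_0$.  Let
  $\lambda_j(h)$ be the map $(a,v) \mapsto (a,\beta_j v)$.  By
  \eqref{equ:T},
  $$
  \kappa' \lambda_j(h) \kappa \colon (a,v) \mapsto
  \big( a, \beta_j v + a(\beta_j\kappa + \kappa') \big).
  $$
  This equals $\lambda_j(h)$ if $\kappa h \kappa' = h$, so
  \eqref{equ:lambda} extends $\lambda_j$ consistently to $KhK$.  It
  fixes $(1,0)$ for both $j$ precisely if $\kappa' = \beta_1\kappa =
  \beta_2\kappa$, that is, if $\kappa h \kappa' = h$.  This proves the
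  claim.

  Now choose a chain $K = G_0 < G_1 < \dots < G_m = G$ with $G_i =
  \langle G_{i-1}, h_i \rangle$, and put $h_0 := 1$.  The \emph{level}
  of $x \in G$ is the least $i$ with $x \in G_i$; it is constant on
  double cosets of $K$.  Each of the sets
  $$
  S_1 := \{ h_i \mid 1 \leq i \leq m \}, \qquad
  S_2 := \{ h_{i-1}^{-1} h_i \mid 1 \leq i \leq m \}
  $$
  has exactly one element of each level $1,\ldots,m$.  Applying the
  claim to both sets, we obtain $G$-endomorphisms
  $\phi_1,\ldots,\phi_4$ of $\overline{M}$.  The subspace
  $$
  \mathcal{N} := \{ (s,\phi_1 s,\ldots,\phi_4 s) \mid s \in
  \overline{M} \}
  $$
  is full and $G$-invariant.  By Proposition~\ref{pro:rigid}, the
  group $X := \Aut(\mathcal{C}(\mathcal{N}))$ contains $G$ and
  commutes with the right action of $K$ and with all $\phi_j$.  By
  \eqref{equ:labels} and \eqref{equ:S}, it preserves the two relations
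  $g^{-1}g' \in S_1$ and $g^{-1}g' \in S_2$.

  Let $\sigma \in X$ fix $1$.  Then $\sigma$ fixes $K$ pointwise and
  permutes $S_1$.  Suppose that it fixes $h_0,\ldots,h_{i-1}$.  Then
  $\sigma(h_i) = h_j$ for some $j \geq i$, and $h_{i-1}^{-1}h_j \in
  S_2$.  This element has level $j$, so it equals $h_{j-1}^{-1}h_j$,
  whence $j = i$.  Thus $\sigma$ fixes every $h_i$.  Conjugating by
  left multiplications, we see that an element of $X$ which fixes $g$
  also fixes $g\kappa$ and $gh_i$, for all $\kappa \in K$ and all $i$.
  Hence $\sigma = 1$, and $X = G$.
\end{proof}


\section{The codes $\mathcal{C}_u$ and their invariance under
  overgroups}\label{sec:random}

Let $G$ be a group of order $n$.  Let $I$ be a direct factor of the
algebra $\F_2G$ of the form
$$
I \cong \prod\nolimits_i \Mat(d_i,\F_{2^{f_i}}), \qquad
\text{where all $d_i \geq 3$.}
$$
We fix $\gamma > 0$ and consider two situations.
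\begin{enumerate}
\item[(O)] $G$ is non-abelian of odd order, and $I$ consists of the
  words which have even weight on every coset of the derived subgroup
  $G'$.
\item[(S)] $G$ is non-abelian simple, and $\dim I \geq \gamma n$.
\end{enumerate}
In case (O), the ideal $I$ is the product of the non-commutative
simple factors of the semisimple algebra $\F_2G$.  Their degrees $d_i$
are odd, so $I$ does have the required form.

We call a left ideal contained in $I$ \emph{thick} if it contains the
$i$th simple module with multiplicity at least $d_i/5$, for every $i$.
If $P,Q \leq I$ are left ideals and $P$ is thick, then counting
multiplicities gives
\begin{equation}\label{equ:thick}
  \dim \Hom_G(P,Q) = \dim \Hom_G(Q,P) \geq \tfrac{1}{5} \dim Q.
\end{equation}
Since $\lfloor d/3 \rfloor \geq d/5$ for $d \geq 3$, we can write $I =
E \oplus F_1 \oplus F_2$ with thick summands.  We put $F := F_1 \oplus
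F_2$ and $U := \Hom_G(E,F)$, and define
$$
\mathcal{C}_u := \{ x + u(x) \mid x \in E \} \qquad \text{for $u \in
  U$.}
$$
These codes are the left ideals which complement $F$ in $I$.  This
section is devoted to the following estimate.

\begin{pro}\label{pro:invariance}
  There exists $c = c(\gamma) > 0$ such that the following holds in
  cases \textup{(O)} and \textup{(S)}, for all sufficiently large $n$.
  If $G < X \leq \Sym(G)$, then $\mathcal{C}_u$ is $X$-invariant for
  at most $2^{-cn} \lvert U \rvert$ elements $u \in U$.
\end{pro}

The idea is that a permutation which preserves many of the codes
$\mathcal{C}_u$ must almost commute with all right multiplications on
$I$.  The first two lemmas show that this is impossible for some
element of $X$.

\begin{lem}\label{lem:far}
  If $G < X \leq \Sym(G)$, there exist $\sigma \in X$ and $g \in G$
  such that $\sigma\rho_g$ and $\rho_g\sigma$ differ at more than
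  $n/4$ points.
\end{lem}

\begin{proof}
  Assume not, and let $\sigma \in X$.  By averaging, there is $x \in
  G$ such that $\sigma(xg) = \sigma(x)g$ for at least $3n/4$ elements
  $g$.  Thus $\sigma$ differs from an element of $G$ at no more than
  $n/4$ points.

  Let $X_0$ be the set of elements of $X$ which move at most $n/4$
  points.  A product of two such elements moves at most $n/2$ points.
  The element of $G$ close to it has a fixed point and is therefore
  trivial, so the product lies in $X_0$.  Thus $X_0$ is a normal
  subgroup with $X = X_0G$, and $X_0 \neq 1$.  As $X$ is transitive,
  $X_0$ has no fixed point.  By the orbit counting lemma its elements
  move at least $n/2$ points on average, a contradiction.
\end{proof}

\begin{lem}\label{lem:separate}
  There exists $c' = c'(\gamma) > 0$ such that, for large $n$, every
  $\tau \in \Sym(G)$ which moves at least $n/4$ points satisfies $\dim
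  (\tau-1)I \geq c'n$.
\end{lem}

\begin{proof}
  In case (O), arrange the points of each coset of $G'$ in a cycle,
  which has length at least $3$.  The edges of these cycles are words
  of weight $2$ in $I$.  A point is the intersection of the two edges
  which contain it, so at least $n/8$ edges $x$ satisfy $(\tau-1)x
  \neq 0$.  Each of these words $(\tau-1)x$ has weight at most $4$,
  and each point lies in at most $4$ of them.  Hence at least $n/104$
  of them have pairwise disjoint supports.

  In case (S), conjugate $\tau$ by the map $x \mapsto axb$, with $a,b
  \in G$ uniformly random.  As $I$ is a two-sided ideal, this does not
  change $\dim(\tau-1)I$.  The conjugate maps a given point $x$ to
  $$
  x \cdot b^{-1} \big( y^{-1}\tau(y) \big) b, \qquad \text{where } y
  := a^{-1}xb^{-1},
  $$
  and $(y,b)$ is uniformly distributed on $G \times G$.  So $x$ is
  moved with probability at least $1/4$.  It is moved to any
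  particular point with probability $o(1)$, because the non-trivial
  conjugacy classes of a large simple group are large.

  Let $Y$ be generated by $r$ independent conjugates, where $r =
  r(\gamma)$ is large enough.  For large $n$, the $Y$-orbit of $x$ has
  at least $4/\gamma$ points with probability at least $1 - \gamma/4$.
  Hence for some choice $Y$ has at most $\gamma n/2$ orbits, and its
  fixed space in $I$ has codimension at least $\gamma n/2$.  It
  follows that $r \dim (\tau-1)I \geq \gamma n/2$.
\end{proof}

By the \emph{density} of a subset of a finite vector space we mean its
relative size.

\begin{lem}\label{lem:sample}
  Let $P,Q$ be thick, let $\eta > 0$ and put $r := \lceil 10/\eta
  \rceil$.  Suppose that $D \subseteq \Hom_G(P,Q)$ has density greater
  than $2^{-(n-1)/(r+1)}$.  Then there exist $a_0,\ldots,a_r \in D$
  such that the differences $b_j := a_j - a_0$, $1 \leq j \leq r$,
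  satisfy
  $$
  \dim \bigcap\nolimits_j \ker b_j \leq \eta n \qquad \text{and}
  \qquad \dim \Big( Q \Big/ \sum\nolimits_j b_j(P) \Big) \leq \eta n.
  $$
\end{lem}

\begin{proof}
  Choose the $a_j$ independently and uniformly from $\Hom_G(P,Q)$, so
  that the $b_j$ are also independent and uniform.  By
  \eqref{equ:thick} and semisimplicity, they all vanish on a given
  submodule of dimension greater than $\eta n$ with probability at
  most $2^{-r\eta n/5} \leq 2^{-2n}$.  The same bound holds for the
  event that they all map into a given submodule of codimension
  greater than $\eta n$.  Left ideals in $I$ are principal, so there
  are at most $2^n$ of them.  Hence the conclusion fails with
  probability at most $2^{1-n}$.  This is less than the probability
  that all $a_j$ lie in $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:invariance}]
  Assume that the assertion is false.  Then there is a sequence of
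  examples, with $n \to \infty$, in which
  $$
  Z := \{ u \in U \mid \mathcal{C}_u \text{ is $X$-invariant} \}
  $$
  has density $2^{-o(n)}$.  We call sets of such density
  \emph{large}.  Lemma~\ref{lem:sample} applies to large sets, for
  every fixed $\eta$.  For linear maps we write $\alpha \approx \beta$
  if $\alpha - \beta$ has rank $o(n)$.  For subspaces we write $P
  \approx Q$ if $(P+Q)/(P \cap Q)$ has dimension $o(n)$.  Replacing
  $E$ by one of the invariant codes $\mathcal{C}_u$, we may assume
  that $0 \in Z$.  Let $\sigma \in X$.

  (1) First we show that $\sigma F \approx F$.  Write $u = (u_1,u_2)$
  with $u_j \in \Hom_G(E,F_j)$.  Let $D$ be the set of $a \in
  \Hom_G(E,F_2)$ for which the fibre $Z_a := \{ u_1 \mid (u_1,a) \in Z
  \}$ has at least half the density of $Z$.  Then $D$ is large.

  For $a \in D$ let $Y_a \leq F_1$ be the sum of the images of all
  differences of elements of $Z_a$.  The set $Z_a$ lies in a coset of
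  $\Hom_G(E,Y_a)$, so \eqref{equ:thick} gives $Y_a \approx F_1$.  The
  sum of the codes $\mathcal{C}_{(u_1,a)}$ over $u_1 \in Z_a$ is
  $X$-invariant and contains $Y_a$.  It therefore has codimension
  $o(n)$ in
  $$
  P_a := \{ x + a(x) \mid x \in E \} \oplus F_1.
  $$
  Hence $\sigma P_a \approx P_a$.  For $a_0,\ldots,a_r \in D$ as in
  Lemma~\ref{lem:sample}, the intersection of the $P_{a_j}$ contains
  $F_1$ with codimension at most $\eta n$.  Since $\eta$ is arbitrary,
  $\sigma F_1 \approx F_1$.  By symmetry $\sigma F_2 \approx F_2$, and
  hence $\sigma F \approx F$.

  (2) Since also $\sigma E = E$, there is a linear map $\sigma_0
  \colon I \to I$ which preserves $E$ and $F$ and satisfies $\sigma_0
  \approx \sigma \vert_I$.  We regard homomorphisms between $E$ and
  $F$ as endomorphisms of $I = E \oplus F$ in the usual way.  We say
  that $\phi \in \End_G(I)$ is \emph{good} if $\sigma_0\phi \approx
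  \phi\sigma_0$.

  Let $u \in Z$.  For all $x$ in a subspace of codimension $o(n)$ in
  $E$ we have $\sigma_0(x + u(x)) = \sigma(x + u(x)) \in
  \mathcal{C}_u$, which means that $\sigma_0 u(x) = u(\sigma_0 x)$.
  Thus all elements of $Z$, and of $Z - Z$, are good.

  (3) Next we show that every $\phi \in \End_G(I)$ is good.  It
  suffices to treat three cases, in each of which we write $\psi :=
  \sigma_0\phi - \phi\sigma_0$.

  Let $\phi \in \End_G(E)$.  By averaging over $s \in U$, there is $s$
  such that the set $\{ a \in Z \mid a\phi \in s + Z \}$ is large.
  Apply Lemma~\ref{lem:sample} to this set.  Both $b_j$ and $b_j\phi$
  lie in $Z - Z$, so they are good, and consequently $b_j \psi \approx
  0$.  The common kernel of the $b_j$ in $E$ has dimension at most
  $\eta n$.  As $\eta$ is arbitrary, $\psi \approx 0$.

  Let $\phi \in U$.  For a suitable $s \in U$ the set $\{ a \in
  \End_G(E) \mid \phi a \in s + Z \}$ is large.  Apply
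  Lemma~\ref{lem:sample} to this set.  The $b_j$ are good by the first
  case, and the $\phi b_j$ lie in $Z - Z$.  Hence $\psi b_j \approx
  0$.  The images of the $b_j$ span a subspace of codimension at most
  $\eta n$ in $E$, so again $\psi \approx 0$.

  Let $\phi \in \Hom_G(F,I)$.  For all $b \in U$, both $b$ and $\phi
  b$ are good by the first two cases, and so $\psi b \approx 0$.
  Lemma~\ref{lem:sample}, with $D = U$, gives $\psi \approx 0$.

  (4) For $g \in G$, the map $\rho_g$ restricts to a $G$-endomorphism
  of $I$.  By (2) and (3) we have $\sigma\rho_g \vert_I \approx
  \rho_g\sigma \vert_I$.  Thus $\tau :=
  (\rho_g\sigma)^{-1}\sigma\rho_g$ satisfies $\dim(\tau-1)I = o(n)$.
  If we take $\sigma$ and $g$ from Lemma~\ref{lem:far}, this
  contradicts Lemma~\ref{lem:separate}.
\end{proof}


\section{Minimal overgroups of regular groups}\label{sec:over}

Let $G$ be a group of large order $n$, and put $\ell := \log n$.  By a
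\emph{minimal overgroup} we mean a subgroup of $\Sym(G)$ in which $G$
is maximal.

\begin{pro}\label{pro:over}
  Suppose that $G$ has odd order or is non-abelian simple.  There
  exists a set $\Sigma \subseteq \Sym(G) \setminus G$ of size
  $2^{o(n)}$, containing all transpositions, such that every minimal
  overgroup $X$ satisfies one of the following.
  \begin{enumerate}
  \item $X \cap \Sigma \neq \varnothing$.
  \item $n$ is odd, and $X$ has an abelian normal subgroup $V \neq 1$
    of odd order with the following property: every eigenvector of $V$
    in $\overline{\F}_2 G$ which belongs to a non-trivial character
    has weight at most $2\ell^7$.
  \end{enumerate}
\end{pro}

\begin{proof}
  We put into $\Sigma$ all non-trivial permutations which move at most
  $2n/\ell^2$ points.  There are at most $2^{4n/\ell}$ of them, and
  none lies in $G$.  We may also dispose of any $2^{o(n)}$ minimal
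  overgroups by adding one element of each to $\Sigma$.  Let $X$ be a
  minimal overgroup, and let $N$ be the core of $G$ in $X$.

  (a) Suppose that $\lvert X \rvert \leq 2^{n^{1/3}}$.  The group $X$
  is generated by at most $\ell+1$ elements.  By (G1) there are
  $2^{O(\ell n^{2/3})}$ possibilities for its isomorphism class.  As a
  subgroup of $\Sym(G)$, it is determined by this class, by the
  embedding of $G$ and by the stabiliser of the point $1$.  These give
  $2^{O(n^{2/3})}$ further choices.  So there are only $2^{o(n)}$ such
  groups $X$.

  (b) Suppose that $m := \lvert N \rvert \geq \ell^2$.  As $N$ is
  semiregular, its normaliser in $\Sym(G)$ has order at most
  $$
  \lvert \Aut(N) \rvert \, m^{n/m} (n/m)! \leq 2^{\ell^2 + n/\ell}.
  $$
  There are at most $2^{\ell^2}$ choices for $N$, so we can add to
  $\Sigma$ all elements of these normalisers which are not in $G$.

  From now on let $\lvert X \rvert > 2^{n^{1/3}}$ and $\lvert N \rvert
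  < \ell^2$.  Then $\lvert N \rvert$ is odd, since $N = 1$ if $G$ is
  simple.  The centraliser $C_X(N)$ has index at most $2^{\ell^2}$, so
  it is not contained in $N$.  Let $V$ be minimal among the normal
  subgroups of $X$ which lie in $C_X(N)$ but not in $N$.  Then $Y := V
  \cap N$ is central in $V$, and $V/Y$ is a chief factor of $X$.
  Moreover $X = VG$, so that $\lvert V \rvert > 2^{n^{1/3}}/n$.

  (c) Suppose that $V/Y \cong L^k$ for a non-abelian simple group $L$.
  By minimality $V$ is perfect.  Hence it is a central product of
  quasisimple groups $L_1,\ldots,L_k$ with centres in $Y$, and these
  are permuted transitively by $G$.

  On a $V$-orbit $\Delta$ at most $2\ell$ of the $L_i$ act
  non-trivially.  Indeed, the orbits of a normal subgroup of $V$ on
  $\Delta$ are blocks of equal size, so a product of at most $\ell$
  suitable factors is transitive on $\Delta$.  The other factors
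  centralise this product.  They therefore induce a semiregular group,
  of order at most $n$, and at most $\ell$ of them act non-trivially.
  It follows that $L_1$ moves at most $2\ell n/k$ points.  If $k \geq
  \ell^3$, then $X$ meets $\Sigma$.

  If $k < \ell^3$, then $\log \lvert L \rvert \geq \ell n^{1/4}$,
  while $L$ has a proper subgroup of index at most $n$.  By (G2), $L
  \cong \Alt(m)$ with $m \geq n^{1/4}$.  The Schur multiplier of $L$
  has order $2$ and $\lvert Y \rvert$ is odd, so $L_1 \cong \Alt(m)$.
  The stabiliser in $L_1$ of any point has index at most $n \leq m^4 <
  \binom{m}{5}$.  By (G3), a random $3$-cycle of $L_1$ moves a given
  point with probability at most $12/m$.  Hence some $3$-cycle moves
  at most $12n^{3/4}$ points, and again $X$ meets $\Sigma$.

  (d) Finally, suppose that $V/Y$ is an elementary abelian $p$-group.
  Then $V$ is nilpotent, and by minimality it is a $p$-group.  Its
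  orbits have a common length $b > 1$, a power of $p$ which divides
  $n$.

  We show that $V$ is elementary abelian.  We have $[V,V] \leq Y$, and
  $Y$ is semiregular, so a point stabiliser $V_1$ is abelian.  The
  group $V$ is generated by $V_1$ and at most $\ell$ further elements,
  each of which has a centraliser of index at most $\lvert Y \rvert$.
  Hence the centre of $V$ has index at most $n \lvert Y \rvert^\ell$,
  and it is not contained in $N$.  By minimality, $V$ is abelian.  Its
  elements of order dividing $p$ form a subgroup of order at least
  $\lvert V/Y \rvert > \lvert N \rvert$, which must therefore be $V$.

  Thus $V$ is an $\F_pG$-module, of dimension $k$ say, and $V/Y$ is
  simple.  As $V$ induces a regular group on each orbit, $\lvert V
  \rvert \leq b^{n/b}$.  This yields
  \begin{equation}\label{equ:b}
    b \leq 2\ell n^{2/3} \qquad \text{and} \qquad b \leq \ell n/k.
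  \end{equation}

  Suppose that $k \leq n/\ell^3$.  The group $X = VG$ is determined by
  the module $V$, by the $V$-orbit $\Delta$ of the point $1$ and by
  the action of $V$ on $\Delta$.  There are at most $n$ choices each
  for $p$ and for the simple module $V/Y$, and at most $2^{\ell^2}$
  each for $Y$ and $\Delta$, which are subgroups of $G$.  The module
  $V$ is then specified by one linear map $V/Y \to Y$ for each of at
  most $\ell$ generators of $G$.  This gives at most $\lvert Y
  \rvert^{k\ell}$ choices.  There are at most $b!$ regular elementary
  abelian groups on $\Delta$, and $b^k$ homomorphisms from $V$ to each
  of them.  By \eqref{equ:b}, the total is $2^{o(n)}$.

  If $G$ is simple, this covers all cases.  Indeed, $V$ is then a
  simple module.  Over $\overline{\F}_p$ it splits into $f$
  non-isomorphic modules of degree $d$, say, where $d^2f \leq n$.  By
  (G4) we have $f \leq n^{0.41}$, so $k = df \leq n^{0.71}$.

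  It remains to consider the case that $n$ is odd and $k > n/\ell^3$.
  Then $p$ is odd, and $b < \ell^4$ by \eqref{equ:b}.  Let $\chi
  \colon V \to \overline{\F}_2^\times$ be a non-trivial character with
  $s$ conjugates under $G$.  The intersection of their kernels is a
  proper subgroup of $V$ which is normal in $X$, so it lies in $N$.
  Hence $p^s \geq \lvert V \rvert/\ell^2$, and $s \geq k/2$.  Each of
  the $n/b$ orbits of $V$ affords exactly $b$ characters, and
  conjugate characters occur on equally many orbits.  So $\chi$ occurs
  on at most $n/s \leq 2\ell^3$ orbits.  Every eigenvector for $\chi$
  is supported on their union, which has at most $2\ell^7$ points.
\end{proof}


\section{Groups of odd order and simple groups}\label{sec:odd_simple}

The results of the last two sections combine as follows.

\begin{pro}\label{pro:typical}
  In cases \textup{(O)} and \textup{(S)}, the proportion of $u \in U$
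  such that $\Aut(\mathcal{C}_u) = G$ tends to $1$ as $n \to \infty$.
\end{pro}

\begin{proof}
  Choose $u \in U$ uniformly at random, and let $\Sigma$ be as in
  Proposition~\ref{pro:over}.  We apply
  Proposition~\ref{pro:invariance} to the groups $\langle G,\sigma
  \rangle$ for $\sigma \in \Sigma$.  It shows that
  $\Aut(\mathcal{C}_u)$ meets $\Sigma$ with probability at most
  $2^{-cn + o(n)}$.

  Next let $x \in I$ have weight $w \geq 1$, and write $x = x_E + x_F$
  according to $I = E \oplus F$.  The left translates of $x$ cover all
  coordinates.  So we can list at least $n/w$ of them, each involving
  a coordinate which its predecessors do not, and hence $\dim \F_2Gx
  \geq n/w$.  If $x$ lies in any of our codes, then $\F_2Gx \cong
  \F_2Gx_E$.  The condition $x \in \mathcal{C}_u$ prescribes the
  restriction of $u$ to $\F_2Gx_E$.  By \eqref{equ:thick} it holds
  with probability at most $2^{-n/(5w)}$.  There are at most $n^w$
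  words of weight $w$.  So, with probability tending to $1$, the
  minimum distance of $\mathcal{C}_u$ exceeds $2\ell^7$.

  Suppose now that $\Aut(\mathcal{C}_u)$ avoids $\Sigma$ and that the
  minimum distance exceeds $2\ell^7$.  If $\Aut(\mathcal{C}_u) \neq
  G$, then it contains a minimal overgroup, and hence a subgroup $V$
  as in Proposition~\ref{pro:over}~(2).  If $V$ acted trivially on
  $\mathcal{C}_u$, any transposition within a $V$-orbit would be an
  automorphism, which is excluded.  As $V$ is abelian of odd order,
  $\overline{\F}_2 \otimes \mathcal{C}_u$ therefore contains an
  eigenvector for a non-trivial character.  Expanding it in a basis of
  $\overline{\F}_2$ over $\F_2$, we obtain a non-zero word of
  $\mathcal{C}_u$ of weight at most $2\ell^7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
  Case (O) of Proposition~\ref{pro:typical} shows that (1) implies
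  (2).  Clearly, (2) implies (3).  By Proposition~\ref{pro:negative},
  which is proved in the next section, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
  The $2$-rank of a simple group tends to infinity with the degree of
  an alternating group, with the Lie rank and, in characteristic $2$,
  with the size of the field.  By Theorem~\ref{thm:rank} and the
  classification, it thus suffices to consider a fixed Lie type over
  $\F_q$, where $q$ is a large power of an odd prime $p$.  Let $I$ be
  the sum of the blocks of defect zero of $\F_2G$.  It is a product of
  matrix algebras, and $\dim I$ is the sum of $\chi(1)^2$ over the
  irreducible characters $\chi$ with $\chi(1)_2 = \lvert G \rvert_2$.
  For large $q$ all these degrees are at least $3$.  By
  Proposition~\ref{pro:typical}, it suffices to show that $\dim I \geq
  \gamma \lvert G \rvert$, where $\gamma > 0$ depends only on the
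  type.  This is a standard use of Deligne--Lusztig characters; cf.\
  \cite{Wi88} for the existence of blocks of defect zero.

  Write $G = \widetilde{G}/Z$, where $\widetilde{G}$ is of simply
  connected type with centre $Z$.  Table~\ref{tab:tori} lists orders
  of maximal tori of $\widetilde{G}$; the sign $\epsilon$ is $-1$ for
  twisted types and $1$ otherwise.  In each row, one of the listed
  tori $S$ satisfies $\lvert S \rvert_2 = \lvert Z \rvert_2$.  In the
  first row, take the second torus if $(q-\epsilon)_2 \leq m_2$, and
  the first otherwise.  In the third row, take the first torus if
  $\lvert Z \rvert = 2$, and the second otherwise.  In the second and
  fourth rows, take the one whose order is congruent to $2$ modulo
  $4$.  In the remaining rows both orders are odd.

  \begin{table}[ht]
    \begin{center}
      \begin{tabular}{|l|l|l|}
        \hline
        type & $\lvert Z \rvert$ & orders of maximal tori \\
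        \hline\hline
        $A_{m-1}$, ${}^2A_{m-1}$ & $\gcd(m,q-\epsilon)$ &
        $(q^m - \epsilon^m)/(q-\epsilon)$, \ $q^{m-1} -
        \epsilon^{m-1}$ \\
        $B_m$, $C_m$ & $2$ & $q^m - 1$, \ $q^m + 1$ \\
        $D_m$, ${}^2D_m$ & $\gcd(4,q^m-\epsilon)$ & $q^m - \epsilon$,
        \ $(q^2+1)(q^{m-2} + \epsilon)$ \\
        $E_7$ & $2$ & $(q \mp 1)(q^6 \pm q^3 + 1)$ \\
        $E_6$, ${}^2E_6$ & $\gcd(3,q-\epsilon)$ & $q^6 + \epsilon q^3
        + 1$ \\
        $E_8$ & $1$ & $q^8 - q^6 + q^4 - q^2 + 1$ \\
        $F_4$, ${}^3D_4$ & $1$ & $q^4 - q^2 + 1$ \\
        $G_2$ & $1$ & $q^2 + q + 1$ \\
        ${}^2G_2$ & $1$ & $q + \sqrt{3q} + 1$ \\
        \hline
      \end{tabular}
    \end{center}
    \caption{Maximal tori in odd characteristic}\label{tab:tori}
  \end{table}

  A character $\theta$ of $S$ is in general position if no non-trivial
  element of the Weyl group of $S$ fixes it.  For such $\theta$, the
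  Deligne--Lusztig character $\pm R_{S,\theta}$ is irreducible of
  degree $\lvert \widetilde{G} \rvert_{p'}/\lvert S \rvert$, and it
  determines the Weyl group orbit of $\theta$; see
  \cite[Chapter~7]{Ca85}.  If $\theta$ is trivial on $Z$, we obtain a
  character of $G$, which has $2$-defect zero by the choice of $S$.

  A character fixed by $w \neq 1$ is trivial on $\{ s^{-1}s^w \mid s
  \in S \}$, and the order of this subgroup tends to infinity with
  $q$.  So, for large $q$, at least half of the characters of $S/Z$
  are in general position.  Up to a positive factor depending only on
  the type, $\dim I$ is therefore at least $\lvert \widetilde{G}
  \rvert_{p'}^2/\lvert S \rvert$.  By the order formula, this has the
  same order of magnitude as $\lvert G \rvert$.
\end{proof}


\section{Examples}\label{sec:examples}

\subsection{Linearly closed groups}
Recall that $H \leq \Sym(\Omega)$ is $2$-closed if it contains every
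permutation which preserves all $H$-orbits on $\Omega \times \Omega$.
The adjacency matrices of these orbits span the commutant of $H$, and
they commute with every matrix in the span of $H$.  Hence every
$2$-closed group is linearly closed.  In particular, by
Theorem~\ref{thm:stable}, the automorphism group of any digraph
becomes a code group after multiplication by a large group $C_2^k$.

If $H$ has odd order, its span is semisimple and equals its double
commutant.  In this case $H$ is linearly closed if and only if it is
$2$-closed.  In general the two notions differ.  The group $\GL(3,2)$
of degree $7$ is doubly transitive, so it is not $2$-closed, but it is
the automorphism group of the Hamming code.

\subsection{Groups which are not realisable}
Part~(1) of Proposition~\ref{pro:negative} extends
\cite[Proposition~A]{BiKl10} and rests on the same use of the
Frobenius map.  It also shows that the factor $C_2^k$ in
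Theorem~\ref{thm:stable} cannot be omitted.

\begin{proof}[Proof of Proposition~\ref{pro:negative}]
  A transitive abelian group is regular.  So it suffices to find, for
  each ideal $\mathcal{C}$ of $\F_2G$, an automorphism outside $G$.

  (1) Write $G = \langle g \rangle \times A$, where $g$ has $2$-power
  order and $A$ has odd order.  Every ideal is a sum of ideals
  generated by elements $e(1+g)^j$, with $e$ a primitive idempotent of
  $\F_2A$.  If $A \neq 1$, then the group automorphism which fixes $g$
  and squares the elements of $A$ is non-trivial, and it fixes all
  these generators.  If $A = 1$, then $g$ has order at least $4$.
  Inversion is then non-trivial and preserves every power of the
  augmentation ideal.

  (2) Let $K := C_2 \times C_2$, with generators $1+x$ and $1+y$ in $R
  = \F_2K$, and let $Q := 2^{p-1}$.  Then $\F_2C_p = \F_2 \oplus
  \F_Q$, where $\F_Q$ is the even weight code.  Accordingly,
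  $\mathcal{C} = \mathcal{C}' \oplus \mathcal{C}''$ for ideals
  $\mathcal{C}'$ of $R$ and $\mathcal{C}''$ of $\F_Q \otimes R$.  If
  $\dim_{\F_Q} \mathcal{C}'' \neq 2$, then $\mathcal{C}''$ is a power
  of the radical, and squaring on $C_p$ is an automorphism of
  $\mathcal{C}$.

  Now let $\dim_{\F_Q} \mathcal{C}'' = 2$.  Passing to the dual code
  if necessary, we may assume that $\mathcal{C}' \neq R$.  Every word
  of $\mathcal{C}$ then has the form $c_1x + c_2y + c_3xy$ with $c_j
  \in \F_2^p$.  The pairs $(c_1,c_2)$ which occur form a space of
  dimension at most $p+1$, and $\mathcal{C}$ contains $c_3xy$ for
  every $c_3$ of even weight.

  For $f_1,f_2 \in \F_2^p$, consider the permutation which multiplies
  the $i$th coset of $K$ by $(1+x)^{f_1(i)}(1+y)^{f_2(i)}$.  It adds
  $(f_1c_2 + f_2c_1)xy$ to our word, the products of vectors being
  taken coordinatewise.  It is therefore an automorphism provided that
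  $f_1c_2 + f_2c_1$ always has even weight.  These are at most $p+1$
  linear conditions on $2p$ unknowns.  As $p - 1 > 2$, there is a
  solution in which $f_1$ or $f_2$ is not constant, and the
  corresponding permutation does not belong to $G$.
\end{proof}


\end{document}
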